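\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Hm}{{\mathcal H}^{m-1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the spectral bound for the torsion function with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Van den Berg and Bucur proved that the Robin torsion function of an arbitrary open set in $\R^m$ is bounded exactly when the bottom of the spectrum is positive, and estimated its supremum by means of Gaussian heat kernel bounds. We prove their theorem, with smaller constants, from one test function and the isoperimetric inequality. The test function is the part of the solution which lies above a cone. The argument also applies to the $p$-Laplacian.
\end{abstract}
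\begin{center}
\textbf{Keywords}: Torsion function, Robin boundary conditions, level sets.
\end{center}

\section{Introduction}\label{sec1}

Consider a non-empty open set $\Om\subset\R^m$, $m\ge2$, and a constant $b>0$. The Robin torsion function $u_b$ formally solves
\[
-\Delta u=1\ \text{ in }\Om,\qquad \frac{\partial u}{\partial n}+bu=0\ \text{ on }\partial\Om .
\]
Since $\Om$ may be irregular and of infinite measure, we first recall the weak formulation. Let $\mathcal D$ consist of those $v\in H^1(\Om)\cap C_c(\overline\Om)$ which are locally Lipschitz in $\Om$ and square integrable on $\partial\Om$. All boundary integrals refer to the Hausdorff measure $\Hm$. Maz'ya's space $V=W^1_{2,2}(\Om,\partial\Om)$ is the closure of $\mathcal D$ in $H^1(\Om)\times L^2(\partial\Om)$, so that each element comes with its boundary values. (Nothing below changes if $\mathcal D$ is restricted to functions which are Lipschitz up to the boundary.) For $u,v\in V$ let
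\[
\mathcal Q_b(u,v)=\int_\Om\nabla u\cdot\nabla v+b\int_{\partial\Om}uv,\qquad q_b(v)=\mathcal Q_b(v,v).
\]
The associated self-adjoint operator $A$ in $L^2(\Om)$ is the Robin Laplacian \cite{AtE,D1}, and the bottom of its spectrum is
\[
\lambda=\lambda(\Om,b)=\inf\{q_b(v):v\in V,\ \|v\|_{L^2(\Om)}=1\}.
\]
For $\varepsilon>0$ and $g\in L^2(\Om)$, the function $G_\varepsilon g=(A+\varepsilon)^{-1}g$ is given by the unique $u\in V$ with
\begin{equation}\label{res}
\mathcal Q_b(u,v)+\varepsilon\int_\Om uv=\int_\Om gv\qquad\text{for all }v\in V.
\end{equation}
The test functions $(-u)^+$ and $(u-\varepsilon^{-1})^+$ show that $g\ge0$ implies $G_\varepsilon g\ge0$, and that $g\le1$ implies $G_\varepsilon g\le\varepsilon^{-1}$. The torsion function $u_b=\int_0^\infty e^{-sA}1\,ds$ is the increasing limit
\begin{equation}\label{approx}
u_b=\lim_{k\to\infty}G_{1/k}1_{\Om\cap B(0,k)} .
\end{equation}
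For sets of finite measure this is the usual weak solution $A^{-1}1$.

For Dirichlet boundary conditions, van den Berg and Carroll \cite{BC} showed that the product of $\lambda$ and the supremum of the torsion function lies between $1$ and $4+3m\log2$. Related results are in \cite{BB,GS}, and Vogt \cite{V} found the optimal leading term $m/8$. The Robin case is due to van den Berg and Bucur \cite[Theorem 1]{vdBB}. They proved that $u_b$ is bounded precisely when $\lambda>0$, and that then
\begin{equation}\label{old}
\lambda^{-1}\le\|u_b\|_{L^\infty(\Om)}\le 6m\lambda^{-1}\log\big(2^{11}3\sqrt3\,m(1+b^{-1}\lambda^{1/2})\big).
\end{equation}
Their proof derives a Nash inequality and combines it with Daners' Gaussian bound for the Robin heat kernel \cite{D2}, whose constants have to be traced through that paper. We prove their theorem in the following form.

\begin{theorem}\label{main}
Let $\Om\subset\R^m$, $m\ge2$, be a non-empty open set, and let $b>0$. Then $u_b\in L^\infty(\Om)$ if and only if $\lambda=\lambda(\Om,b)>0$, in which case
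\begin{equation}\label{new}
\lambda^{-1}\le\|u_b\|_{L^\infty(\Om)}\le 3m\lambda^{-1}\big(3+\log(1+b^{-1}\lambda^{1/2})\big).
\end{equation}
\end{theorem}

Since $9<6\log 2^{11}$, \eqref{new} implies \eqref{old}. It also removes the term of order $m\log m$.

The proof uses the classical level set method of \cite{S} and \cite[Chapter 2, Section 5]{LU}, in which the test function $(u-t)^+$ leads to a differential inequality in $t$. This method was applied to torsion functions in \cite{BE} and in \cite[Section 4.2]{vdBB}, where it requires $\Om$ to have finite measure. We scale to $\lambda=1$ and test instead with
\[
(u-t-|x-x_0|)^+ .
\]
The level sets now lie in a ball of radius $\|u\|_{L^\infty(\Om)}$, whatever the size of $\Om$. The positivity of $\lambda$ makes them shrink exponentially in $t$, so only the logarithm of this radius enters the estimate, and it can be absorbed. Localising by subtracting a cone or a paraboloid is a familiar device; see \cite{GP} for its use with level sets in another setting. The lower bound follows from a standard interpolation argument, as in \cite{V}. No heat kernel estimates, eigenfunctions or regularity theory are needed.

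Section \ref{sec2} contains the whole proof of Theorem \ref{main}. In Section \ref{sec3} we show that the same argument gives the bound of \cite{vdBB} for the Dirichlet $p$-Laplacian, and a bound for the Robin $p$-Laplacian which does not involve the measure of $\Om$. The latter was left open in \cite{vdBB}.

\section{Proof of Theorem 1}\label{sec2}

Let $\omega_m$ be the volume of the unit ball, and let $\log^+=\max\{\log,0\}$. For $u\in V$, $x_0\in\R^m$ and $t\ge1$ we write
\[
w_t=(u-t-|x-x_0|)^+,\qquad U_t=\{x\in\Om:w_t(x)>0\}.
\]
The formula for $w_t$ is used both in $\Om$ and on $\partial\Om$. By Chebyshev's inequality $|U_t|<\infty$.

We need the isoperimetric inequality
\begin{equation}\label{iso}
m\omega_m^{1/m}|E|^{(m-1)/m}\le\Hm(\partial E)
\end{equation}
for bounded open sets $E\subset\R^m$; see \cite[Theorem 14.1]{Mag} and \cite[Proposition 3.62]{AFP}. The first lemma is a form of Maz'ya's inequality \cite{M}. We include its usual derivation from \eqref{iso} to make clear that no regularity of $\partial\Om$ is involved.

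\begin{lemma}\label{L1}
For every $u\in V$ we have $w_t\in V$ and
\[
\int_\Om w_t\le\frac1m\Big(\frac{|U_t|}{\omega_m}\Big)^{1/m}\Big(\int_\Om|\nabla w_t|+\int_{\partial\Om}w_t\Big).
\]
\end{lemma}

\begin{proof}
Let $0\le v\in\mathcal D$ and $s>0$. The boundary of the bounded open set $E_s=\{x\in\Om:v>s\}$ lies in $\{x\in\Om:v=s\}\cup\{x\in\partial\Om:v\ge s\}$. By Minkowski's inequality, \eqref{iso} and the coarea formula,
\begin{equation}\label{maz}
\|v\|_{L^{m/(m-1)}(\Om)}\le\int_0^\infty|E_s|^{(m-1)/m}ds
\le\frac1{m\omega_m^{1/m}}\Big(\int_\Om|\nabla v|+\int_{\partial\Om}v\Big).
\end{equation}
Take $v_j\in\mathcal D$ with $v_j\to u$ in $V$. The functions $(v_j-t-|x-x_0|)^+$ belong to $\mathcal D$, and by the continuity of truncation they tend to $w_t$ in $H^1(\Om)\times L^2(\partial\Om)$. So $w_t\in V$. They vanish outside $\{v_j>1\}$, and $w_t$ vanishes outside $\{u>1\}$. By Chebyshev's inequality these sets have uniformly bounded measure, both in $\Om$ and on $\partial\Om$. Hence the gradients and the boundary values also converge in $L^1$, and \eqref{maz} holds for $w_t$ by Fatou's lemma. H\"older's inequality on $U_t$ gives the assertion.
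\end{proof}

The next lemma is the only place where the equation is used.

\begin{lemma}\label{L2}
Suppose that $\lambda=1$, and that $u\in V$ satisfies $\mathcal Q_b(u,v)\le\int_\Om v$ for all non-negative $v\in V$. Then, with $c=2$,
\begin{equation}\label{three}
\max\Big\{\int_\Om w_t,\ \int_\Om|\nabla w_t|,\ b\int_{\partial\Om}w_t\Big\}\le c\,|U_t|
\qquad\text{for all }x_0\in\R^m,\ t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w_t$, $\mu=|U_t|$ and $q=q_b(w)$. Since $\lambda=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int_\Om w\le(\mu q)^{1/2},\qquad\int_\Om|\nabla w|\le(\mu q)^{1/2}.
\end{equation}
Almost everywhere on $U_t$ the difference $\nabla u-\nabla w$ is a unit vector, so $\nabla u\cdot\nabla w\ge|\nabla w|^2-|\nabla w|$ in $\Om$. On $\partial\Om$ we have $u\ge w+1$ wherever $w>0$, so $uw\ge w^2+w$. Taking $v=w$ we obtain
\[
q+b\int_{\partial\Om}w\le\int_\Om w+\int_\Om|\nabla w|\le2(\mu q)^{1/2}\le\frac q2+2\mu .
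\]
Thus $b\int_{\partial\Om}w\le2\mu$ and $q\le4\mu$. The other two bounds now follow from \eqref{cs}.
\end{proof}

\begin{lemma}\label{L3}
Let $u\in V$ be non-negative in $\Om$, with $M=\|u\|_{L^\infty(\Om)}<\infty$, and suppose that \eqref{three} holds for some $c>0$. Then, with $\kappa=1+b^{-1}$,
\begin{equation}\label{self}
M\le1+c(m+1)+cm\log^+(\kappa M/m).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$, let $\gamma=(\kappa/m)^m/\omega_m$, and for $t\ge1$ put
\[
\nu(t)=\gamma|U_t|,\qquad F(t)=\frac\gamma c\int_\Om w_t=\frac1c\int_t^\infty\nu(s)\,ds .
\]
The first bound in \eqref{three} says that $F\le\nu$. The other two, inserted in Lemma \ref{L1}, give $F\le\nu^{1+1/m}$. So the Lipschitz function $F$ satisfies
\[
-cF'=\nu\ge\max\{F,F^{m/(m+1)}\}\qquad\text{a.e. on }(1,\infty).
\]
If $F(t)>0$, then separating the variables on $[1,t]$ and using $F(1)\le\nu(1)$ yields
\begin{equation}\label{ode}
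t-1\le c\int_0^{F(1)}\frac{ds}{\max\{s,s^{m/(m+1)}\}}\le c(m+1)+c\log^+\nu(1).
\end{equation}
Up to a null set $U_1\subset B(x_0,M)$, so $\nu(1)\le(\kappa M/m)^m$. Denote the right hand side of \eqref{self} by $L$. We have shown that $F(t)=0$ for all $t>L$, that is,
\[
u(x)\le L+|x-x_0|\qquad\text{for a.e. }x\in\Om .
\]
Letting $x_0$ run through a countable dense subset of $\R^m$ gives $M\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\lambda>0$. Replacing $(\Om,b)$ by $(\lambda^{1/2}\Om,\lambda^{-1/2}b)$ changes neither $\lambda\|u_b\|_{L^\infty}$ nor $b^{-1}\lambda^{1/2}$, so we may assume that $\lambda=1$. Let $u=G_{1/k}1_{\Om\cap B(0,k)}$. Then $0\le u\le k$, and $u$ satisfies the hypothesis of Lemma \ref{L2} by \eqref{res}. Lemma \ref{L3} with $c=2$, and the inequality $\log^+y\le1+y/6$, give
\[
M\le2m+3+2m\log\kappa+2m\log^+(M/m)\le4m+3+2m\log\kappa+\frac M3 .
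\]
Since $m\ge2$, it follows that $M\le9m+3m\log\kappa$. Letting $k\to\infty$ in \eqref{approx} proves the upper bound in \eqref{new}.

Conversely, suppose that $N=\|u_b\|_{L^\infty(\Om)}<\infty$, and let $\varepsilon>0$. If $g\in L^2(\Om)$ and $|g|\le1$, then by positivity
\[
|G_\varepsilon g|\le\lim_{k\to\infty}G_\varepsilon1_{\Om\cap B(0,k)}\le u_b\le N .
\]
So $G_\varepsilon$ is bounded by $N$ in the $L^\infty$ norm. Being symmetric, it is bounded by $N$ in the $L^1$ norm, and hence in the $L^2$ norm by the Riesz--Thorin theorem. Its norm on $L^2(\Om)$ equals $(\lambda+\varepsilon)^{-1}$. Letting $\varepsilon\downarrow0$ shows that $\lambda>0$ and $\lambda^{-1}\le N$.
\end{proof}

\section{Torsion function for the $p$-Laplacian}\label{sec3}

Let $1<p<\infty$. We now define $V$ and $\lambda$ with the exponent $p$ in place of $2$, and with
\[
q_b(v)=\int_\Om|\nabla v|^p+b\int_{\partial\Om}|v|^p .
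\]
The Dirichlet case $b=\infty$ is included by taking $V=W^{1,p}_0(\Om)$ and $b^{-1}=0$, and omitting all boundary integrals. Lemmas \ref{L1} and \ref{L3} hold with the same proofs. If $|\Om|<\infty$ then $\lambda>0$, as one sees by applying \eqref{maz} to $|v|^p$. The $p$-torsion function is then the minimiser of $q_b(v)-p\int_\Om v$ in $V$, and it is non-negative.

\begin{theorem}\label{plap}
For each $p\in(1,\infty)$ there is a constant $C_p$ such that, for all $m\ge2$, all $b\in(0,\infty]$ and all non-empty open sets $\Om\subset\R^m$ of finite measure, the $p$-torsion function $u$ satisfies
\[
\|u\|_{L^\infty(\Om)}\le C_p\,m\,\lambda^{-1/(p-1)}\big(1+\log(1+b^{-1}\lambda^{(p-1)/p})\big).
\]
\end{theorem}

\begin{proof}
Replacing $(\Om,b)$ by $(\lambda^{1/p}\Om,\lambda^{-(p-1)/p}b)$, we may assume that $\lambda=1$. We keep the notation $w,\mu,q$ from the proof of Lemma \ref{L2}. By H\"older's inequality, both $\int_\Om w$ and $\int_\Om|\nabla w|$ are at most $\mu^{1-1/p}q^{1/p}$. Let $a=2^{-p}/p$. On $U_t$, Young's inequality and $|\nabla w|^p\le2^p(|\nabla u|^p+1)$ give
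\[
|\nabla u|^{p-2}\nabla u\cdot\nabla w\ge|\nabla u|^p-|\nabla u|^{p-1}\ge\frac{|\nabla u|^p-1}p\ge a|\nabla w|^p-2 .
\]
On $\partial\Om$ we have $u^{p-1}w\ge\max\{w^p,w\}\ge a(w^p+w)$. Testing the Euler--Lagrange equation with $w$ therefore yields
\[
a\Big(q+b\int_{\partial\Om}w\Big)\le\mu^{1-1/p}q^{1/p}+2\mu .
\]
By Young's inequality $q+b\int_{\partial\Om}w$ is at most a multiple of $\mu$ depending only on $p$. Hence \eqref{three} holds with some $c=c(p)\ge1$.

The derivation of \eqref{ode} did not use the boundedness of $u$. Since $\nu(1)\le\gamma|\Om|$ for every $x_0$, that inequality shows that $u$ is bounded. So Lemma \ref{L3} applies, and $\log^+y\le\log(2c)+y/(2c)$ gives
\[
M\le1+c(m+1)+cm\log(2c\kappa)+\frac M2 .
\]
This proves the theorem.
\end{proof}

For $b=\infty$ the torsion function of an arbitrary open set $\Om$ is the supremum of those of the sets $\Om\cap B(0,R)$, and $\lambda(\Om\cap B(0,R),\infty)\ge\lambda(\Om,\infty)$. In that case Theorem \ref{plap} therefore extends to sets of infinite measure. This is the estimate of \cite[Section 4.1]{vdBB}, with a constant which is linear in $m$.

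\end{document}
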